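\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gou}{\mathfrak{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of effective multiple equidistribution]
{A short proof of effective multiple equidistribution of translated measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bj\"orklund and Gorodnik on higher-order
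correlations of measures on compact unipotent orbits translated by diagonal
elements. Their induction on the number of translations is replaced by at most
one application of van der Corput's inequality for each root. As a consequence,
neither the rate of decay nor the smoothness required of the test functions
depends on the order of the correlation.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ acts on a space $X$ preserving a probability measure
$\mu$, and that $\sigma$ is a second probability measure on $X$. The translates
of $\sigma$ equidistribute if $\sigma(\phi\circ g)$ approaches $\mu(\phi)$ for
large $g$. A finer question is whether different translations act independently,
that is, whether the \emph{$r$-correlations}
\[
\sigma(\phi_1\circ g_1\cdots\phi_r\circ g_r)
=\int_X\phi_1(g_1x)\cdots\phi_r(g_rx)\,d\sigma(x)
\]
approach $\mu(\phi_1)\cdots\mu(\phi_r)$ when the $g_i$ are large and far from
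one another. This note concerns the error term in this problem when $X$ is a
homogeneous space.

The subject begins with the work of Sarnak \cite{Sar} and Zagier \cite{Zag} on
long closed horocycles. For smooth measures on unstable leaves of a diagonal
one-parameter flow, Kleinbock and Margulis \cite{KM1} obtained an exponential
rate of equidistribution, and an induction due to Dolgopyat \cite{Dol} extends
this to all orders $r$.

Flows with several parameters are more delicate. Take
$X=\SL_{m+n}(\bR)/\SL_{m+n}(\bZ)$ with its invariant probability measure $\mu$,
and put
\[
U_{m,n}:=\left\{\begin{pmatrix}I_m&u\\0&I_n\end{pmatrix}:
u\in\mathrm{Mat}_{m\times n}(\bR)\right\},\qquad
g_\bt:=\mathrm{diag}(e^{t_1},\ldots,e^{t_m},e^{-t_{m+1}},\ldots,e^{-t_{m+n}}).
\]
Here $\bt$ ranges over the cone $\mathcal{C}$ of vectors in $\bR_+^{m+n}$ with
$t_1+\cdots+t_m=t_{m+1}+\cdots+t_{m+n}$, and we write
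$\lfloor\bt\rfloor:=\min_it_i$. For a smooth compactly supported probability
measure $\sigma$ on an orbit of $U_{m,n}$ and $\phi\in C_c^\infty(X)$,
Kleinbock and Margulis \cite{KM2} proved that
\[
|\sigma(\phi\circ g_\bt)-\mu(\phi)|\ll_{\sigma,\phi}e^{-\delta\lfloor\bt\rfloor}.
\]
Extensions to other semisimple groups are due to Dabbs, Kelly and Li \cite{DKL}
and to Shi \cite{Shi}. Shi also estimated $r$-correlations, with an error that
decays exponentially in
\[
\min\big(\lfloor\bt_1\rfloor,\lfloor\bt_2-\bt_1\rfloor,\ldots,
\lfloor\bt_r-\bt_{r-1}\rfloor\big);
\]
see \cite{BG1} for parameters on a ray. These bounds require the parameters to
form an increasing chain. Bj\"orklund and Gorodnik \cite{BG} removed this
requirement for measures on compact orbits. Later work in this direction
includes \cite{BFG} and \cite{ADG}.

We give a much shorter proof of the results of \cite{BG}. The proof also
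sharpens them: in \cite{BG} the exponent $\delta$ and the index $d$ below depend
on $r$, and the exponent obtained there is smaller than a multiple of
$(r!)^{-2}$.

Fix a compact orbit $Y$ of $U_{m,n}$ in $X$; it is a torus. A measure $\sigma$
on $Y$ is called a \emph{Wiener measure} if the sum $\|\sigma\|_W$ of the
absolute values of its Fourier coefficients is finite. The norms $S_d$ are
described in Section \ref{sec:norms}. The reader may take all of them equal to
one $C^k$-norm with $k$ large.

\begin{theorem}\label{th:special}
There are $d\in\bN$ and $D,\delta>0$ with the following property. For all
$r\ge1$, all Wiener probability measures $\sigma$ on $Y$, all
$\bt_1,\ldots,\bt_r\in\mathcal{C}$ and all
$\phi_1,\ldots,\phi_r\in C_c^\infty(X)$,
\[
\Big|\sigma\Big(\prod_{i=1}^r\phi_i\circ g_{\bt_i}\Big)-\prod_{i=1}^r\mu(\phi_i)\Big|
\le D\,r\,e^{-\delta\min(\lfloor\bt_i\rfloor,\,\|\bt_i-\bt_j\|\,:\,i\ne j)}\,
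\|\sigma\|_W\prod_{i=1}^rS_d(\phi_i).
\]
\end{theorem}

More generally, let $X=G/\Gamma$, with $G$ a connected semisimple Lie group
having no compact factors and $\Gamma$ an irreducible lattice. Choose a
parabolic subgroup $P$ that surjects onto no simple factor of $G$, and whose
unipotent radical $U$ is abelian and has a compact orbit $Y\subset X$. Let $A$
be a maximal connected $\Ad$-diagonalizable subgroup of $P$, with the distance
$\dist$ given by a norm on its Lie algebra. The Killing form turns the roots of
$A$ in $\mathrm{Lie}(U)$ into vectors of $\mathrm{Lie}(A)$. The exponentials of
their positive linear combinations form Shi's \emph{expanding cone} $A_U^+$.
Write $\lfloor t\rfloor_U$ for the distance from $t\in A_U^+$ to the boundary of
this cone.

\begin{theorem}\label{th:general}
There are $d\in\bN$ and $D,\delta>0$ with the following property. For all
$r\ge1$, all Wiener probability measures $\sigma$ on $Y$, all
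$t_1,\ldots,t_r\in A_U^+$ and all $\phi_1,\ldots,\phi_r\in C_c^\infty(X)$,
\[
\Big|\sigma\Big(\prod_{i=1}^r\phi_i\circ t_i\Big)-\prod_{i=1}^r\mu(\phi_i)\Big|
\le D\,r\,e^{-\delta\min(\lfloor t_i\rfloor_U,\,\dist(t_i,t_j)\,:\,i\ne j)}\,
\|\sigma\|_W\prod_{i=1}^rS_d(\phi_i).
\]
\end{theorem}

As in \cite{BG}, both statements are instances of an abstract result, Theorem
\ref{th:main}, whose inputs are equidistribution of a single translate and
mixing of order two.

The idea is as follows. Among the $t_i$, take one for which the product of all
the roots is largest. Relative to this translation, each of the other factors is
almost constant along \emph{some} root direction. We group these factors by
direction, and remove one whole group with each application of van der Corput's
inequality. In the end only one translation is left. Thus the only correlation
estimate we ever apply to the translated measure is the assumed one, of order
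one. We do not need the separate base case of \cite{BG}, the pigeonhole argument
that splits the factors into two blocks, or the comparison with product measures
on powers of $X$.

Several ingredients are borrowed. The abstract framework, the Fourier expansion
of $\sigma$, and averaging along a unipotent subgroup followed by the
Cauchy--Schwarz inequality all come from \cite{BG}; for the last device see also
Venkatesh \cite{Ven} and Bj\"orklund, Einsiedler and Gorodnik \cite{BEG}.
Removing the fastest factor first is how chains are treated in
\cite{Dol,Shi,BG1}. Iterating van der Corput's inequality is standard for weakly
mixing systems \cite{Ber}, and using a different commuting direction at each step
is the mechanism behind the box norms of Gowers \cite{Gow} and Host \cite{Host}.
What we add is the observation that a suitable ordering of the translations makes
this mechanism applicable.

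\section{The general result}\label{sec:general}

We work in the setting of \cite[Section 2]{BG}. A real Lie group $G$ acts
measurably on a standard Borel space $X$ and preserves a probability measure
$\mu$. We are given closed connected subgroups $U\ne\{1\}$ and $T$ of $G$. The
group $T$ is abelian and normalizes $U$, and its adjoint action on
$\gou:=\mathrm{Lie}(U)$ is proper and diagonalizable over $\bR$. Let $N$ be the
number of distinct weights of this action. We fix a norm on $\gou$ and a
continuous invariant metric $\dist$ on $T$.

Let $\nu$ be a $U$-invariant ergodic probability measure with discrete spectrum,
and let $\cA$ be an algebra of bounded functions on $X$ with norms $S_d$. The
details, and the definition of the Wiener algebra $W(\nu)$, are in Section
\ref{sec:notation}. There are two dynamical hypotheses.

\begin{itemize}
\item For some set $T_+\subset T$, function $\rho:T_+\to[1,\infty)$ and
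constants $D_o\ge1$, $\delta_o\in(0,1)$,
\begin{equation}\label{EQ1}\tag{EQ1}
|\nu(\varphi\circ t)-\mu(\varphi)|\le D_o\,\rho(t)^{-\delta_o}S_{d_o}(\varphi)
\qquad(\varphi\in\cA,\ t\in T_+).
\end{equation}
\item For some $C\ge1$ and $c\in(0,1/2)$, all $\varphi_1,\varphi_2\in\cA$ and
all $w\in\gou$,
\begin{equation}\label{EQ2}\tag{EQ2}
|\mu(\varphi_1\circ\exp(w)\cdot\varphi_2)-\mu(\varphi_1)\mu(\varphi_2)|
\le C\max(1,\|w\|)^{-c}S_{d_o}(\varphi_1)S_{d_o}(\varphi_2).
\end{equation}
\end{itemize}

For $\underline t=(t_1,\ldots,t_r)\in T_+^r$, let
\[
\Delta_r(\underline t):=\min\Big(\min_i\rho(t_i),\ \min_{i\ne j}e^{\dist(t_i,t_j)}\Big),
\]
the second entry being omitted when $r=1$. The next theorem contains
\cite[Theorem 2.1]{BG}.

\begin{theorem}\label{th:main}
Put $d_r:=(\min(r,N)+1)\,d_o$. There are $D,\delta>0$ such that, for all
$r\ge1$, $\underline t\in T_+^r$, $\varphi_o\in W(\nu)$ and
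$\varphi_1,\ldots,\varphi_r\in\cA$,
\[
\Big|\nu\Big(\varphi_o\prod_{i=1}^r\varphi_i\circ t_i\Big)
-\nu(\varphi_o)\prod_{i=1}^r\mu(\varphi_i)\Big|
\le D\,r\,\Delta_r(\underline t)^{-\delta}\,\|\varphi_o\|_{W(\nu)}
\prod_{i=1}^rS_{d_r}(\varphi_i).
\]
\end{theorem}

To deduce Theorem \ref{th:general}, take $T=A$, $\cA=\bC+C_c^\infty(X)$ and
$d=(N+1)d_o$, and let $\nu$ be the invariant probability measure on $Y$. The
action of $A$ on $\gou$ is proper because its roots span $\mathrm{Lie}(A)^*$. A
Wiener measure has a density $\varphi_o$ with
$\|\varphi_o\|_{W(\nu)}=\|\sigma\|_W$. For the two hypotheses we quote the same
results as \cite{BG}. Estimate \eqref{EQ1}, with $T_+=A_U^+$ and
$\rho(t)=e^{\lfloor t\rfloor_U}$, is Shi's equidistribution theorem for one
translate of a periodic orbit \cite[Theorem 1.6]{Shi}. We use it in the form
given in \cite[Sections 2 and 3.2]{BG}, where the dependence on the test function
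is expressed by a norm. Estimate \eqref{EQ2} is the usual decay of matrix
coefficients \cite[2.4.3]{KM1}.

Theorem \ref{th:special} is the case $U=U_{m,n}$. There $A_U^+$ consists of the
$g_\bt$ with $\lfloor\bt\rfloor>0$ \cite[Example 1.1]{Shi}, and
$\lfloor g_\bt\rfloor_U\gg\lfloor\bt\rfloor$. If some $\lfloor\bt_i\rfloor$
vanishes, the claim is trivial.

The exponent $\delta$ is computed in Section \ref{sec:explicit}.

\section{Notation}\label{sec:notation}

\subsection{The Wiener algebra}\label{sec:wiener}

Discrete spectrum means that $L^2(\nu)$ has an orthonormal basis
$(\psi_\xi)_{\xi\in\Xi}$, indexed by unitary characters of $\gou$, with
$\psi_\xi\circ\exp(w)=\xi(w)\psi_\xi$ almost everywhere for each $w\in\gou$. By
ergodicity we may choose Borel representatives with $|\psi_\xi|=1$. The Wiener
algebra $W(\nu)$ consists of the bounded Borel functions for which
\[
\|\varphi\|_{W(\nu)}:=\sum_{\xi\in\Xi}|\nu(\varphi\,\overline{\psi_\xi})|<\infty.
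\]

Call a probability measure $\lambda$ on $X$ \emph{admissible} if it is
$U$-invariant and the operators $f\mapsto f\circ\exp(w)$, $w\in\gou$, commute
with each other on $L^2(\lambda)$. Even if $U$ is not abelian, the measure
$t_*\nu$ is admissible for every $t\in T$. Indeed, $t$ normalizes $U$, so
$t_*\nu$ is $U$-invariant, and the functions $\psi_\xi\circ t^{-1}$ form a basis
of $L^2(t_*\nu)$ in which all these operators are diagonal.

\subsection{Norms on functions}\label{sec:norms}

The algebra $\cA$ consists of bounded Borel functions and is stable under $G$ and
under complex conjugation. It carries norms $S_1\le S_2\le\cdots$ with
$S_d(\overline\varphi)=S_d(\varphi)$. (This symmetry is not among the listed
axioms of \cite{BG}, but it is used in Section 5 there.) For a fixed $d_o\in\bN$
and constants $A_o,B_d,M_d\ge1$ and $a,b_d>0$, we require
\begin{align}
\|\varphi\|_\infty&\le S_{d_o}(\varphi),\label{S1}\tag{S1}\\
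\|\varphi\circ\exp(w)-\varphi\|_\infty&\le A_o\|w\|^aS_{d_o}(\varphi),\label{S2}\tag{S2}\\
S_d(\varphi\circ\exp(w))&\le B_d\max(1,\|w\|)^{b_d}S_d(\varphi),\label{S3}\tag{S3}\\
S_d(\varphi_1\varphi_2)&\le M_d\,S_{d+d_o}(\varphi_1)S_{d+d_o}(\varphi_2)\label{S4}\tag{S4}
\end{align}
for all $\varphi,\varphi_1,\varphi_2\in\cA$, $w\in\gou$ and $d\in\bN$. The two
convexity axioms (S5) and (S6) of \cite{BG} are not needed.

We may assume that $1\in\cA$. If not, pass to $\cA\oplus\bC$ with the norms
$S_d(\varphi+z):=S_d(\varphi)+|z|$; all the hypotheses persist with the same
constants.

In Theorems \ref{th:special} and \ref{th:general} one may use any of the examples
in \cite[Section 3.2]{BG}, with $k$ large: a fixed $C^k$-norm, the maximum of the
uniform, Lipschitz and $L^{2^d}_k$-norms, or the Sobolev norms of \cite{BEG}.

\subsection{Distances on $T$}\label{sec:dist}

Let $\Phi$ be the set of the $N$ weights of $T$ on $\gou$. They take positive
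values, since $T$ is connected. For each $\alpha\in\Phi$ fix a unit vector
$e_\alpha\in\gou$ with $\Ad(t)e_\alpha=\alpha(t)e_\alpha$ for all $t\in T$. Put
\[
\|t\|_*:=\max_{\alpha\in\Phi}\max\big(\alpha(t),\alpha(t)^{-1}\big),\qquad
\Delta_r^*(\underline t):=\min\Big(\min_i\rho(t_i),\ \min_{i\ne j}\|t_it_j^{-1}\|_*\Big).
\]
By properness the set $\{\|t\|_*\le e\}$ is compact, so $\dist(\cdot,1)$ is
bounded on it by some $R\ge1$. Every $t\in T$ is the $q$-th power of an element
of this set for some $q\le1+\log\|t\|_*$. Hence
$\dist(t,1)\le R(1+\log\|t\|_*)$, and so $\Delta_r\le(e\Delta_r^*)^R$. It is
therefore enough to prove Theorem \ref{th:main} with $\Delta_r^*$ in place of
$\Delta_r$.

\section{Proof of the main theorems}\label{sec:proof}

Fix $r$ and $\underline t\in T_+^r$, and write
$\Delta:=\Delta_r^*(\underline t)\ge1$. By homogeneity we assume that
$S_{d_r}(\varphi_i)\le1$ for $i=1,\ldots,r$. In particular $|\varphi_i|\le1$.

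\subsection{Step I: reduction to an eigenfunction}

Put
\[
Z:=\prod_{i=1}^r\varphi_i\circ t_i-\prod_{i=1}^r\mu(\varphi_i).
\]
We have to bound $\nu(\varphi_oZ)$. Expanding $\varphi_o$ in the basis
$(\psi_\xi)$ gives
$|\nu(\varphi_oZ)|\le\|\varphi_o\|_{W(\nu)}\sup_\xi|\nu(\psi_\xi Z)|$. So we fix
$\psi=\psi_\xi$ and estimate $\nu(\psi Z)$, uniformly in $\xi$.

\subsection{Step II: ordering the translations}

Let $J(t):=\prod_{\alpha\in\Phi}\alpha(t)$, and number the translations so that
$J(t_1)\ge\cdots\ge J(t_r)$.

\begin{lemma}\label{lem:order}
Whenever $i<j$, there is $\alpha_{ij}\in\Phi$ with
$\alpha_{ij}(t_jt_i^{-1})\le\Delta^{-1/N}$.
\end{lemma}

\begin{proof}
The $N$ numbers $\alpha(t_jt_i^{-1})$ have product at most $1$. One of them is
either at most $\Delta^{-1}$ or at least $\Delta$. Were they all greater than
$\Delta^{-1/N}$, the first case would be impossible, and in the second case their
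product would exceed $1$.
\end{proof}

\subsection{Step III: decorrelation from slow functions}

Let $\lambda$ be an admissible measure. We say that a Borel function $g$ with
$|g|\le1$ is \emph{$\eps$-slow along $w\in\gou$} if, for some $\theta\in\bR$,
\[
\big\|g\circ\exp(sw)-e^{\mathrm{i}\theta s}g\big\|_{L^\infty(\lambda)}\le\eps|s|^a
\qquad\text{for all }s\in\bR.
\]
Two rules follow directly from the definition.
\begin{itemize}
\item[(a)] If $g$ is $\eps$-slow and $g'$ is $\eps'$-slow along $w$, then $gg'$
is $(\eps+\eps')$-slow along $w$.
\item[(b)] If $g$ is $\eps$-slow along $w$, then so are $\overline g$ and, by
admissibility, $g\circ\exp(w')$ for every $w'\in\gou$.
\end{itemize}

The following proposition, proved in Section \ref{sec:prop}, is the only analytic
step. It does not involve $T$, and it asks nothing of the functions $g_l$ beyond
slowness in one direction each.

\begin{proposition}\label{prop}
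For each $k\ge0$ there is $K_k\ge2$, and there are exponents
$1=\kappa_0>\kappa_1>\cdots>0$, with the following property. Let $\eps>0$, and
let $\lambda$ be an admissible measure such that
\begin{equation}\label{eq:close}
|\lambda(\varphi)-\mu(\varphi)|\le\eps\,S_{d_o}(\varphi)\qquad\text{for all }\varphi\in\cA.
\end{equation}
For $l=1,\ldots,k$, let $g_l$ be $\eps$-slow along a unit vector $w_l\in\gou$.
Then
\[
\big|\lambda\big((\varphi-\mu(\varphi))\,g_1\cdots g_k\big)\big|
\le K_k\,\eps^{\kappa_k}\,S_{(k+1)d_o}(\varphi)\qquad\text{for all }\varphi\in\cA.
\]
\end{proposition}

\subsection{Step IV: proof of Theorem \ref{th:main}}

Replacing the factors by their means one after another, we write
\[
Z=\sum_{i=1}^r\Big(\prod_{j<i}\mu(\varphi_j)\Big)
\big(\varphi_i\circ t_i-\mu(\varphi_i)\big)\prod_{j>i}\varphi_j\circ t_j.
\]
Hence $|\nu(\psi Z)|\le\sum_i|I_i|$, where
\[
I_i:=\lambda_i\Big((\varphi_i-\mu(\varphi_i))\cdot\psi\circ t_i^{-1}\cdot
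\prod_{j>i}\varphi_j\circ t_jt_i^{-1}\Big),\qquad\lambda_i:=(t_i)_*\nu.
\]
Fix $i$, and put
\[
k:=\min(r,N),\qquad\gamma:=\min(\delta_o,a/N),\qquad
\eps:=(D_o+A_o)\,r\,\Delta^{-\gamma}.
\]
The measure $\lambda_i$ is admissible by Section \ref{sec:wiener}, and it
satisfies \eqref{eq:close} by \eqref{EQ1}.

The eigenfunction $\psi\circ t_i^{-1}$ is $0$-slow along every vector. For $j>i$,
write $\tau=t_jt_i^{-1}$ and $\alpha=\alpha_{ij}$. Since
\[
\varphi_j\circ\tau\circ\exp(se_\alpha)=\varphi_j\circ\exp(s\,\alpha(\tau)e_\alpha)\circ\tau,
\]
Lemma \ref{lem:order} and \eqref{S2} show that $\varphi_j\circ\tau$ is
$A_o\Delta^{-a/N}$-slow along $e_\alpha$.

Choose distinct weights $\beta_1,\ldots,\beta_k$ that include every $\alpha_{ij}$
with $j>i$. Let $g_l$ be the product, possibly empty, of those
$\varphi_j\circ t_jt_i^{-1}$ with $j>i$ and $\alpha_{ij}=\beta_l$, and multiply
$g_1$ by $\psi\circ t_i^{-1}$. By rule (a), $g_l$ is $\eps$-slow along
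$e_{\beta_l}$. As $(k+1)d_o=d_r$, Proposition \ref{prop} gives
$|I_i|\le K_k\eps^{\kappa_k}$. Summing over $i$, with $K:=\max_{l\le N}K_l$, we
obtain
\[
|\nu(\psi Z)|\le K(D_o+A_o)\,r^2\,\Delta^{-\gamma\kappa_N}.
\]
We also have $|\nu(\psi Z)|\le2$. The geometric mean of the two bounds is
\begin{equation}\label{eq:final}
|\nu(\psi Z)|\le\sqrt{2K(D_o+A_o)}\;r\,\Delta^{-\gamma\kappa_N/2},
\end{equation}
which proves the theorem.\qed

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

We use induction on $k$. For $k=0$ the claim is \eqref{eq:close}. Let $k\ge1$,
and write $d:=(k+1)d_o$, $b:=b_d$ and $\kappa:=\kappa_{k-1}$. Implied constants
below may depend on $k$, but not on $\lambda$, $\eps$, the vectors $w_l$ or the
functions.

For $\eps\ge1$ the claim follows from \eqref{S1}, so let $\eps<1$. Since
$S_d(\varphi-\mu(\varphi))\le(1+S_d(1))S_d(\varphi)$, we may assume that
$\mu(\varphi)=0$ and $S_d(\varphi)\le1$. Put
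\[
F:=\varphi\,g_1\cdots g_{k-1},\qquad u_s:=\exp(sw_k),\qquad
L:=\eps^{-\kappa/(a+b+c)}>1.
\]
Then $|F|\le1$, and we have to bound $\lambda(Fg_k)$.

\subsection{Removing $g_k$}

Let $\theta$ be the frequency in the definition of slowness for $g_k$. By
invariance, $\lambda(Fg_k)=\lambda(F\circ u_s\cdot g_k\circ u_s)$. For
$0\le s\le L$ this differs from
$\lambda(e^{\mathrm{i}\theta s}F\circ u_s\cdot g_k)$ by at most $\eps L^a$.
Average over $s$, apply the Cauchy--Schwarz inequality with $|g_k|\le1$, and
expand the square using invariance again:
\begin{equation}\label{eq:vdc}
\begin{aligned}
|\lambda(Fg_k)|
&\le\eps L^a+\Big\|\frac1L\int_0^Le^{\mathrm{i}\theta s}F\circ u_s\,ds\Big\|_{L^2(\lambda)}\\
&\le\eps L^a+\Big(\frac1L\int_{-L}^L\big|\lambda(F\circ u_h\cdot\overline F)\big|\,dh\Big)^{1/2}.
\end{aligned}
\end{equation}

\subsection{Applying the inductive hypothesis}

Let $0<|h|\le L$. We have
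\[
F\circ u_h\cdot\overline F=\varphi^{(h)}\,g_1^{(h)}\cdots g_{k-1}^{(h)},
\qquad\text{where }f^{(h)}:=f\circ u_h\cdot\overline f.
\]
By rules (a) and (b), $g_l^{(h)}$ is $2\eps$-slow along $w_l$. The function
$\varphi^{(h)}$ lies in $\cA$. It satisfies $S_{kd_o}(\varphi^{(h)})\ll L^b$ by
\eqref{S4} and \eqref{S3}, and $|\mu(\varphi^{(h)})|\le C|h|^{-c}$ by
\eqref{EQ2}, because $\mu(\varphi)=0$. The case $k-1$ of the proposition, with
$2\eps$ in place of $\eps$, therefore gives
\[
\big|\lambda(F\circ u_h\cdot\overline F)\big|
\le|\mu(\varphi^{(h)})|+K_{k-1}(2\eps)^\kappa S_{kd_o}(\varphi^{(h)})
\ll|h|^{-c}+\eps^\kappa L^b.
\]
Insert this in \eqref{eq:vdc}. Since $c<1$ and
$\eps\le\eps^\kappa=L^{-a-b-c}$, we get
\[
|\lambda(Fg_k)|\ll\eps L^a+\big(L^{-c}+\eps^\kappa L^b\big)^{1/2}\ll L^{-c/2}.
\]
This is the required bound, with
\begin{equation}\label{eq:kappa}
\kappa_k:=\frac{c\,\kappa_{k-1}}{2\,(a+b_{(k+1)d_o}+c)},
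\end{equation}
and the induction is complete.\qed

\section{An explicit form of the main theorem}\label{sec:explicit}

Formulas \eqref{eq:final} and \eqref{eq:kappa} give the exponent in closed form.

\begin{theorem}\label{th:explicit}
With $\Delta_r^*$ in place of $\Delta_r$, Theorem \ref{th:main} holds for
\[
\delta=\frac12\min\Big(\delta_o,\frac aN\Big)
\prod_{k=1}^N\frac{c}{2\,(a+b_{(k+1)d_o}+c)}.
\]
\end{theorem}

For comparison, \cite[Theorem 8.1]{BG} obtains a constant linear in $r$, the norm
$S_{(r+1)d_o}$ and the exponent $((r!)^2(r+1)!\,\Lambda^r)^{-1}$ for some
$\Lambda>1$. It assumes growth conditions on $B_d$, $b_d$ and $M_d$, and that
$\Delta_r^*$ exceeds a threshold depending on $r$. For special norms,
\cite[Corollary 8.2]{BG} removes the factor $(r+1)!$. Both estimates follow from
Theorem \ref{th:explicit} with $\Lambda=1/\delta$, and no threshold is needed.

Finally, when $U$ is abelian, Steps II--IV apply without change to $\nu=\mu$ and
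$\psi=1$. In that case \eqref{EQ1} holds on all of $T$ with $\rho$ as large as we
please. So the action of $T$ on $(X,\mu)$ is exponentially mixing of all orders,
with an exponent independent of the order. For more general actions, with
exponents that depend on $r$ in higher rank, see \cite{BEG} and \cite{Wang}.

\end{document}
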